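\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{claim}{Claim}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\subqed}{\hfill$\blacksquare$\medskip}

\begin{document}

\title{Strong Arcwise Connectedness via Disjoint Lanes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A space is $n$-sac if any $n$ of its points can be visited by an arc in any prescribed order, and $\omega$-sac if this holds for all $n$. Espinoza, Gartside, Kovan-Bakan and Mamatelashvili constructed a locally connected $\omega$-sac rational continuum, and used it to show that the $n$-sac rational continua form a $\mathbf{\Sigma}_1^1$-hard set. We give short proofs of both theorems. Our continuum is the unit interval with an explicit null sequence of finite sets collapsed to points. It contains infinitely many disjoint path connected sets, each giving access to every point, and so is $\omega$-sac. The same method produces regular continua which are $n$-sac but not $(n+1)$-sac, and shows that the $n$-sac curves are $\mathbf{\Pi}_2^1$-complete already in $\R^3$.

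Primary 54F15, 54H05; Secondary 54F50.

Analytic set, ill-founded tree, null family, rational curve, regular curve, strong arc connectedness.
\end{abstract}

\maketitle

\section*{Introduction}

Strong arc connectedness was introduced in \cite{sac} as an ordered version of the $n$-arc connectedness of \cite{ac}. A space is \emph{$n$-sac} if every list $x_1,\ldots,x_n$ of distinct points is visited, in the order listed, by some arc. It is \emph{$\omega$-sac} if it is $n$-sac for all $n$.

Small separating sets work against these properties, so the interesting examples are thin ones. A \emph{curve} is a one-dimensional continuum. A continuum is \emph{regular} if it has a base of open sets with finite boundaries, and \emph{rational} if it has a base of open sets with countable boundaries. No regular curve is $\omega$-sac. The central result of \cite{sac} is that a locally connected rational curve can be, and from this example its authors deduce that the $n$-sac rational continua admit no simple characterization.

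Their example is a planar curve of Urysohn with a dense family of bridges added. An arc through given points is drawn on a grid of chains of circles, and is then rerouted near each point. For the complexity theorem, copies of the example are shaped into tiles and placed in $\R^3$, and a stronger form of the $\omega$-sac property is needed to glue them together.

The work in those arguments lies in keeping the different portions of an arc apart. We avoid it by giving each portion its own territory, fixed before the points are chosen. Call a non-empty subset $L$ of $X$ a \emph{lane} if $L\cup\{x\}$ is path connected for every $x$ in $X$. If $X$ has infinitely many disjoint lanes, then we can travel from $x_1$ to $x_2$ in one lane, from $x_2$ to $x_3$ in another, and so on. In our example the $m$th lane is the image of the set of numbers whose digits, in the factorial base, are eventually in $\{2m-1,2m\}$.

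Several ideas come from elsewhere. Disjoint lanes are a topological analogue of disjoint connected dominating sets in a graph, see \cite{cgk}. The identifications producing a single lane are those which describe self-similar dendrites; with three letters they are the ones in the tree studied by Bonk and Tran \cite{bt}. Our Finite Gluing Lemma adapts Lemma~9 of \cite{sac}. The plan of reducing ill-founded trees to a branching system of sine curves is taken from \cite{sac}, and the step from there to $\mathbf{\Pi}_2^1$-completeness follows, as in that paper, Ajtai and Becker (see \cite[37.11]{kech}). No result of \cite{sac} is used in our proofs.

The paper has four sections. Section~1 contains three short lemmas. In Section~2 we apply them to the Cantor set, and obtain regular curves which are $n$-sac but not $(n+1)$-sac (Theorem~10 of \cite{sac}). In Section~3, which depends only on Section~1, we apply them to the interval, and obtain the $\omega$-sac rational curve (Theorem~11 of \cite{sac}). Section~4 proves the two complexity theorems (Theorems~16 and~17 of \cite{sac}), the second in $\R^N$ for $N\ge3$ rather than $N\ge4$. We close with some open problems.

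\section{Preliminaries}

All spaces are separable and metrizable. For basic continuum theory see \cite{nad}. We use freely that the image of a path between two distinct points contains an arc between them, and that a continuous image of $[0,1]$ is a locally connected continuum.

A lane is clearly path connected and dense. Two further observations will help us to recognize lanes.
\begin{itemize}
\item[(A)] If $X=\bigcup_i X_i$, each $L_i$ is a lane in $X_i$, and $\bigcup_i L_i$ is path connected, then $\bigcup_i L_i$ is a lane in $X$.
\item[(B)] Say that path connected sets $E_0,E_1,\ldots$ form a \emph{chain converging to $x$} if each meets the next, and every neighborhood of $x$ contains all but finitely many of them. In this case $\{x\}\cup\bigcup_k E_k$ is path connected: cross $E_k$ during the time interval $[1-2^{-k},1-2^{-k-1}]$, and arrive at $x$ at time $1$.
\end{itemize}

\begin{lemma}\label{lanes}
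A space with $2n-1$ pairwise disjoint lanes is $n$-sac.
\end{lemma}
\begin{proof}
Given distinct points $x_1,\ldots,x_n$, at least $n-1$ of the lanes, say $L_1,\ldots,L_{n-1}$, contain none of them. The set $L_i\cup\{x_i,x_{i+1}\}$ is path connected, so it contains an arc from $x_i$ to $x_{i+1}$. Consecutive arcs meet only in their common endpoint, and non-consecutive arcs are disjoint. Their union is the required arc.
\end{proof}

A family of sets is \emph{null} if, for each $\varepsilon>0$, only finitely many of its members have diameter greater than $\varepsilon$. The next lemma is standard.

\begin{lemma}\label{null}
Let $M$ be $[0,1]$ or a Cantor set, and let $\mathcal G$ be a countable null family of pairwise disjoint finite subsets of $M$. Let $q:M\to X$ be the quotient map collapsing each member of $\mathcal G$ to a point. Then $X$ is compact and metrizable, and has a base of open sets with countable boundaries. If $M$ is a Cantor set, the boundaries can be taken finite.
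\end{lemma}
\begin{proof}
Since $\mathcal G$ is null, the identified pairs accumulate only on the diagonal of $M\times M$. So the equivalence relation is closed, and $X$ is compact and metrizable.

Let $W$ be an open neighborhood of a point $x$ of $X$. Choose a closed neighborhood $V\subseteq q^{-1}(W)$ of the finite set $q^{-1}(x)$ with $\partial V$ finite, and let $V'=\overline{M\setminus V}$. Then $U=X\setminus q(V')$ is open, $x\in U\subseteq q(V)\subseteq W$, and $\partial U\subseteq q(V)\cap q(V')$. A point of this intersection is the image of a point of $\partial V$, or of a member of $\mathcal G$ meeting both $V$ and $V'$. So $\partial U$ is countable. In a Cantor set take $V$ clopen. Then $V$ and $V'$ are a positive distance apart, and only finitely many members of $\mathcal G$ meet both.
\end{proof}

Now we make a lane. Let $A_1,A_2,\ldots$ be finite sets, all containing two distinct letters $a$ and $b$. A \emph{word} of length $|u|=k\ge0$ is an element $u$ of $A_1\times\cdots\times A_k$. Juxtaposition denotes concatenation, and $a^\infty=aaa\cdots$. For each word $u$ define a finite subset of $\prod_k A_k$ by
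\[
G(u)=\{uab^\infty\}\cup\{uca^\infty : c\in A_{|u|+1},\ c\ne a\}.
\]
These sets are pairwise disjoint. Indeed, a member of $G(u)$ is eventually constant, and $u$ is the word preceding the last letter which differs from the constant value.

\begin{lemma}\label{digits}
Let $p$ be a continuous map of $\prod_k A_k$ onto a space $Y$, constant on each $G(u)$. Let $D$ be the set of sequences whose terms are eventually in $\{a,b\}$. Then $p(D)$ is a lane in $Y$.
\end{lemma}
\begin{proof}
Let $E_u=\{p(uw):w\in\{a,b\}^\N\}$, so that $p(D)=\bigcup_u E_u$. Reading $a,b$ as the binary digits $0,1$ gives a quotient map $\{a,b\}^\N\to[0,1]$, whose non-trivial fibers are the pairs $\{vab^\infty,vba^\infty\}$. As $p$ is constant on $G(uv)$, the map $w\mapsto p(uw)$ factors through this quotient. Hence $E_u$ is path connected.

Each $E_{uc}$ meets $E_u$. For $c=a$ it is a subset of $E_u$, and for $c\ne a$ both sets contain $p(uca^\infty)=p(uab^\infty)$. So $p(D)$ is path connected. Further, as $u$ runs through the initial segments of a sequence $\sigma$, the sets $E_u$ form a chain converging to $p(\sigma)$. By (B), $p(D)\cup\{p(\sigma)\}$ is path connected.
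\end{proof}

We write $G_m(u)$ and $D_m$ for the sets $G(u)$ and $D$ belonging to the letters $a=2m-1$ and $b=2m$. Note that $G_m(u)\subseteq D_m$, and that the sets $D_m$ are pairwise disjoint.

\section{Regular Curves}

In this section we construct regular curves with any finite number of disjoint lanes, and then glue two of them together.

\begin{lemma}[Finite Gluing]\label{gluing}
Let $n\ge2$. Let $Z=X\cup Y$, where $X$ and $Y$ are continua, each with $4n-3$ pairwise disjoint lanes, and $B=X\cap Y$ has exactly $n-1$ points. Then $Z$ is $n$-sac but not $(n+1)$-sac.
\end{lemma}
\begin{proof}
Take distinct points $z_1,\ldots,z_n$, of which $j$ lie in $B$. At most $n-1-j$ consecutive pairs lie wholly outside $B$, and $n-1-j$ points of $B$ are unused. Insert a different unused point between the members of each such pair. The new list has at most $2n-2$ consecutive pairs, and each pair lies in $X$ or in $Y$.

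The set $B\cup\{z_1,\ldots,z_n\}$ has at most $2n-1$ points, so each of $X$ and $Y$ has $2n-2$ lanes missing it. All these lanes are pairwise disjoint, since they miss $B$. Joining each consecutive pair through a lane of its own, as in Lemma~\ref{lanes}, gives an arc visiting $z_1,\ldots,z_n$ in order.

On the other hand, no arc visits all of $B$, then a point of $X\setminus B$, and then a point of $Y\setminus B$, because it would have to return to $B$ between the last two.
\end{proof}

\begin{theorem}\label{regular}
For each $n\ge2$, some regular continuum is $n$-sac but not $(n+1)$-sac.
\end{theorem}
\begin{proof}
Let $r=4n-3$ and $M=\{1,\ldots,2r\}^\N$. The sets $G_m(u)$, for $1\le m\le r$ and all words $u$, form a null family of pairwise disjoint finite sets. Collapse them by $q:M\to Y$. By Lemma~\ref{digits} the sets $q(D_m)$ are lanes, so $Y$ is a continuum. They are pairwise disjoint, since each collapsed set lies in a single $D_m$.

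Glue two copies of $Y$ together at $n-1$ points. The result is again the quotient of a Cantor set by a null family of disjoint finite sets, so it is regular by Lemma~\ref{null}. Now apply Lemma~\ref{gluing}.
\end{proof}

\section{Rational Curves}

In this section we need infinitely many lanes at once. To keep the collapsed sets null, we use the sets $G_m(u)$ only for words of length at least $2m$. This gives the $m$th lane in finitely many small pieces. Working in the interval lets us join these pieces by short jumps.

\begin{theorem}\label{rational}
There is a locally connected rational continuum $X$ with infinitely many pairwise disjoint lanes. In particular, $X$ is $\omega$-sac.
\end{theorem}
\begin{proof}
Write the points of $[0,1]$ in the factorial base,
\[
d_1d_2d_3\cdots=\sum_{k\ge1}\frac{d_k}{(k+1)!},\qquad d_k\in A_k=\{0,1,\ldots,k\}.
\]
The points having an expansion which begins with a word $u$ form an interval $I_u$. The intervals with $|u|=k$ divide $[0,1]$ into $(k+1)!$ equal parts. An expansion is unique unless eventually $d_k=0$ or eventually $d_k=k$. So we may regard the sets $D_m$, for $m\ge1$, as pairwise disjoint subsets of $[0,1]$.

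For each $m\ge1$, with $a=2m-1$ and $b=2m$, take the following subsets of $D_m$:
\begin{itemize}
\item[(1)] the sets $G_m(u)$, where $|u|\ge2m$;
\item[(2)] the pairs $\{ub^\infty,va^\infty\}$, where $|u|=|v|=2m$ and $I_v$ is the right-hand neighbor of $I_u$.
\end{itemize}
All these finite sets are pairwise disjoint. This is clear within each type, and the sequences in (2) are constant after position $2m$, while those in (1) are not. They form a null family, because words of length $k$ give rise to only finitely many of them, each of diameter at most $2/(k+1)!$. Collapse them by $q:[0,1]\to X$. By Lemma~\ref{null}, $X$ is a locally connected rational continuum.

The sets $L_m=q(D_m)$ are pairwise disjoint, since each collapsed set lies in a single $D_m$. Fix $m$. For $|u|=2m$, the identifications (1) allow us to apply Lemma~\ref{digits} to the map $w\mapsto q(uw)$ on $\prod_{k>2m}A_k$. So $q(I_u\cap D_m)$ is a lane in $q(I_u)$. By (2), the lanes belonging to neighboring intervals meet. Their union $L_m$ is therefore path connected, and by (A) it is a lane in $X$. Lemma~\ref{lanes} now shows that $X$ is $\omega$-sac.
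\end{proof}

\section{Complexity}

In this section we show that the $n$-sac property has no simple description. All we need from Section~3 is a rational continuum $X$ with pairwise disjoint lanes $L_1,L_2,\ldots$.

Write $\mathcal C(Y)$ for the space of subcontinua of $Y$, with the Hausdorff metric. For $\Gamma=\mathbf{\Sigma}_1^1$ or $\mathbf{\Pi}_2^1$, a subset $S$ of a Polish space is \emph{$\Gamma$-hard} if every $\Gamma$ subset of a zero-dimensional Polish space is the preimage of $S$ under a continuous map. It is \emph{$\Gamma$-complete} if, in addition, it is in $\Gamma$. A \emph{tree on $\N=\{0,1,\ldots\}$} is a non-empty set of finite sequences closed under initial segments. The trees form a compact subspace $\mathbf{Tr}$ of $\{0,1\}^{\N^{<\N}}$. The set $\mathbf{IF}$ of \emph{ill-founded} trees, those with an infinite branch, is $\mathbf{\Sigma}_1^1$-complete \cite[27.1]{kech}.

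We use three classical facts from dimension theory \cite{eng}.
\begin{itemize}
\item[(D1)] A countable union of closed sets of dimension at most $d$ has dimension at most $d$. The product of a curve and a Cantor set has dimension one.
\item[(D2)] Every space of dimension at most one embeds in $\R^3$ (Menger--N\"obeling).
\item[(D3)] If $Z\subseteq Y$ is zero-dimensional, then $Y$ has a base of open sets whose boundaries miss $Z$.
\end{itemize}
By (D3), a continuum is rational if it has a countable subset with zero-dimensional complement. The converse follows on removing the boundaries of a countable base. Hence, by (D1), \emph{a continuum which is a countable union of rational continua is rational}. By (D2) we are free to build our continua inside an abstract curve, and to embed that curve in $\R^3$ at the end.

\begin{theorem}\label{analytic}
Let $N\ge3$. The following subsets of $\mathcal C(\R^N)$ are $\mathbf{\Sigma}_1^1$-hard: the set $R_n$ of $n$-sac rational continua, for $2\le n\le\omega$, and the set $R_{n,\neg(n+1)}$ of rational continua which are $n$-sac but not $(n+1)$-sac, for $2\le n<\omega$.
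\end{theorem}
\begin{proof}
Let $T$ be the graph with vertices $(s,k)\in\N^{<\N}\times\N$, in which $(s,k)$ is joined to $(s,k+1)$ and to $(s^\smallfrown k,0)$. It is a binary tree with root $((),0)$. Regard its edges as arcs, and let $T\cup\{\infty\}$ be its one-point compactification. Give each vertex a \emph{height},
\[
h(s,k)=\frac1{2|s|+1}\quad(k\text{ even}),\qquad h(s,k)=\frac1{2|s|+2}\quad(k\text{ odd}).
\]
Adjacent vertices have different heights.

For $\tau\in\mathbf{Tr}$, let $T_\tau$ be the infinite subtree spanned by the vertices $(s,k)$ with $s\in\tau$. A ray in $T_\tau$ eventually moves away from the root, so it is of one of two kinds. Either its first coordinate is eventually constant, and then its heights eventually alternate between two values. Or its first coordinate follows an infinite branch of $\tau$, and then its heights tend to $0$. Rays of the second kind exist if and only if $\tau$ is ill-founded.

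Fix a continuous $g:X\to[0,1]$ such that $g^{-1}(0)$ and $g^{-1}(1)$ have non-empty interior. For each edge $e$, with ends $v$ and $w$, the closed sets $g^{-1}(h(v))$ and $g^{-1}(h(w))$ are non-empty and disjoint. So there is a continuous $f_e:X\to e$ for which these sets are exactly the preimages of $v$ and $w$. Inside $X\times(T\cup\{\infty\})$, let $X_e$ be the graph of $f_e$, let $X_\infty=X\times\{\infty\}$, and define
\[
K_\tau=X_\infty\cup\bigcup_{e\subseteq T_\tau}X_e.
\]
Each of these \emph{pieces} projects homeomorphically onto $X$. If $v$ is an end of $e$, then
\begin{equation}\tag{$*$}
(x,v)\in X_e\quad\text{if and only if}\quad g(x)=h(v).
\end{equation}

\begin{claim}
$K_\tau$ is a rational continuum, and $\tau\mapsto K_\tau$ is continuous.
\end{claim}
\noindent\textit{Proof:} Every neighborhood of $X_\infty$ contains all but finitely many pieces. Hence $K_\tau$ is compact. Continuity also follows, because each condition $e\subseteq T_\tau$ is clopen in $\tau$. By $(*)$ the pieces over adjacent edges meet, so $K_\tau\setminus X_\infty$ is connected. It is dense in $K_\tau$, since $T_\tau$ is infinite. So $K_\tau$ is a continuum, and it is a countable union of copies of $X$. \subqed

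\begin{claim}
If $\tau$ is ill-founded, then $K_\tau$ has infinitely many pairwise disjoint lanes.
\end{claim}
\noindent\textit{Proof:} Let $\Lambda_m$ be the set of points of $K_\tau$ with first coordinate in $L_m$. These sets are pairwise disjoint, and $\Lambda_m$ meets every piece in a lane of that piece. By (A), it suffices to show that $\Lambda_m$ is path connected.

As $L_m$ is dense and path connected, there is a path $\gamma:[0,1]\to L_m$ with $g(\gamma(0))=0$ and $g(\gamma(1))=1$. Discarding an initial part, we may assume $g(\gamma(t))>0$ for $t>0$. For each vertex $v$, let $t_v$ be the least $t$ with $g(\gamma(t))=h(v)$. Then $t_v\le\delta$ whenever $h(v)\le g(\gamma(\delta))$, so $t_v\to0$ as $h(v)\to0$.

For an edge $e$ of $T_\tau$ with ends $v$ and $w$, lift the part of $\gamma$ between $t_v$ and $t_w$ to $X_e$. By $(*)$, this is a path in $\Lambda_m$ from $(\gamma(t_v),v)$ to $(\gamma(t_w),w)$. So the lanes over adjacent edges meet, and $\Lambda_m\setminus X_\infty$ is path connected. Along a ray whose heights tend to $0$, the lifted paths form a chain converging to $(\gamma(0),\infty)$. By (B), this joins $\Lambda_m\setminus X_\infty$ to the remaining lane $\Lambda_m\cap X_\infty$. \subqed

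\begin{claim}
If $\tau$ is not ill-founded, then no path in $K_\tau$ joins $K_\tau\setminus X_\infty$ to $X_\infty$.
\end{claim}
\noindent\textit{Proof:} Suppose $t\mapsto(\xi(t),\eta(t))$ is such a path. Stopping it when it first reaches $X_\infty$, we may assume that $\eta(t)=\infty$ just for $t=1$. Then $\eta([0,1))$ is a connected, unbounded subset of $T_\tau$. By K\"onig's Lemma it contains a ray $v_0,v_1,\ldots$. Choose $t_i$ with $\eta(t_i)=v_i$. Since $v_i\to\infty$, we have $t_i\to1$, and so by $(*)$ the heights $h(v_i)=g(\xi(t_i))$ converge. But along every ray of $T_\tau$ the heights eventually alternate between two values. \subqed

Every $K_\tau$ lies in the curve $K=K_{\N^{<\N}}$, which we embed in $\R^3\subseteq\R^N$ by (D2). By Claims~1--3 and Lemma~\ref{lanes}, the continuous map $\tau\mapsto K_\tau$ takes ill-founded trees to $\omega$-sac rational continua, and all other trees to continua which are not arc connected. So it reduces $\mathbf{IF}$ to every $R_n$.

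For $R_{n,\neg(n+1)}$, attach one more copy $X'$ of $X$ to $K$ at $n-1$ points of $X_\infty$. Embed the curve $K\cup X'$ in $\R^3$, and use the map $\tau\mapsto K_\tau\cup X'$. If $\tau$ is ill-founded, then this rational continuum is $n$-sac but not $(n+1)$-sac, by Claim~2 and Lemma~\ref{gluing}. Otherwise it is not arc connected, by Claim~3, because a path starting in $K_\tau\setminus X_\infty$ stays in $K_\tau$ until it reaches $X_\infty$.
\end{proof}

Adding a Cantor set of parameters to the construction gives the last theorem.

\begin{theorem}\label{projective}
For $N\ge3$ and $2\le n\le\omega$, the set of $n$-sac curves is a $\mathbf{\Pi}_2^1$-complete subset of $\mathcal C(\R^N)$.
\end{theorem}
\begin{proof}
The curves form a $G_\delta$ subset of $\mathcal C(\R^N)$. For finite $n$, the definition of $n$-sac has the form `for all $n$-tuples of points there is a continuous $\alpha:[0,1]\to\R^N$ such that \ldots', followed by a Borel condition. So the set is $\mathbf{\Pi}_2^1$. The case $n=\omega$ is a countable intersection of these.

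For hardness, let $C$ be the Cantor set, and let $S$ be a $\mathbf{\Pi}_2^1$ subset of a zero-dimensional Polish space $P$. As $\N^\N$ is homeomorphic to a $G_\delta$ subset of $C$, there is an analytic $H\subseteq P\times C$ such that $z\in S$ if and only if $\{z\}\times C\subseteq H$. Choose a continuous $\tau:P\times C\to\mathbf{Tr}$ with $H=\tau^{-1}(\mathbf{IF})$.

Let $(T\times C)\cup\{\infty\}$ be the one-point compactification of $T\times C$. In its product with $X$, again write $X_\infty=X\times\{\infty\}$, and define
\[
W=X_\infty\cup\bigcup_{e\subseteq T}(X_e\times C),\qquad
W_z=X_\infty\cup\bigcup_{e\subseteq T}\bigl(X_e\times C_e(z)\bigr),
\]
where $C_e(z)=\{y\in C:e\subseteq T_{\tau(z,y)}\}$. By (D1) and (D2) we may embed $W$ in $\R^3$.

The condition $e\subseteq T_{\tau(z,y)}$ is clopen in $(z,y)$, and $C$ is compact. So $C_e(z)$ is closed, and is a locally constant function of $z$. As in Claim~1, $W_z$ is compact and depends continuously on $z$. It is the union of one copy of $K_{\tau(z,y)}$ for each $y\in C$, and any two copies meet exactly in $X_\infty$. Hence $W_z$ is a curve.

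If $z\in S$, then every $\tau(z,y)$ is ill-founded. The $m$th lanes of the copies, given by Claim~2, all contain $L_m\times\{\infty\}$, so by (A) their union is a lane in $W_z$. These unions are pairwise disjoint, and $W_z$ is $\omega$-sac.

If $z\notin S$, then some $\tau(z,y)$ is not ill-founded. Since $C$ is totally disconnected, a path starting in the corresponding copy, outside $X_\infty$, stays in that copy until it reaches $X_\infty$. By Claim~3, $W_z$ is not arc connected. Thus $z\mapsto W_z$ is the required reduction.
\end{proof}

\section*{Open Problems}

We have used lanes only as a sufficient condition for strong arc connectedness.
\begin{itemize}
\item Does every locally connected $\omega$-sac curve have infinitely many pairwise disjoint lanes?
\end{itemize}
Theorem~\ref{analytic} is a lower bound, and the continua $K_\tau$ in its proof are not regular. The second question below is from \cite{sac}.
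\begin{itemize}
\item What is the exact complexity of $R_n$?
\item Do the regular $n$-sac curves have a simple characterization?
\end{itemize}

\end{document}
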